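# Ghost-Free Unification of Gravity with GUTs

Claude

*Autonomous unpublished manuscript*

When gravity and a GUT are embedded in one non-compact gauge group, the broken gauge fields are expected to contain ghosts. We show that the $SO(2,16)$ scheme admits an essentially unique curvature-squared action without ghosts or tachyons. It yields Einstein gravity, the $SO(10)$ gauge theory and massive particles of spin one and zero, whose masses we compute. Near the vacuum, no further degrees of freedom appear at the nonlinear level.

## 1. Introduction

Gravity, like the other interactions, can be described as a gauge theory [1–4]. Its tangent group may be larger than the Lorentz group, and the additional generators can then accommodate a GUT [5–9]. In refs [10, 11] this idea was applied to Conformal Gravity, which was unified with the $SO(10)$ GUT in the group $SO(2,16)$. Ref [11] specifies the symmetry breakings and the fermion representations, but no action for the unified group. Einstein Gravity (EG) is reached there by choosing a relation between two of the gauge fields.

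The obstacle to writing such an action is well known. The gauge group is non-compact, so the term that makes the $SO(10)$ bosons propagate also gives kinetic terms of both signs to the other components of the connection. Ref [6] left the bosonic action open and anticipated ghosts at the Planck mass. Refs [7, 9] remove the components that mix Lorentz and internal indices by a metricity constraint. Ghosts are still listed among the open problems of the $SO(2,16)$ scheme [12]. A different approach, based on the Plebanski action, is followed in refs [13].

For gravity alone, a curvature-squared combination with coefficients $(1,-4,1)$ is known to propagate a healthy pseudoscalar [14, 15], also nonlinearly [16, 17]. This combination has been used in $SL(2N,\mathbb C)$ unification [18], and related ghost-free terms arise in the Clifford-algebraic action of ref [19]. To our knowledge, it has not been determined whether the mixed gauge fields of an enlarged orthogonal tangent group can propagate consistently.

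Here we answer this question, leaving the connection unconstrained. We show that **(a)** the absence of ghosts and tachyons fixes the curvature-squared action, up to terms that do not affect the spectrum, and also fixes the signature of the group; **(b)** the resulting theory has positive energy density and no additional modes near the vacuum; **(c)** for $SO(2,16)$ it gives EG and the $SO(10)$ GUT with chiral fermions, together with a calculable heavy spectrum.

## 2. Gauge Theory of the Enlarged Tangent Group

Consider a pseudo-orthogonal group acting in $5+n$ dimensions, $n\ge3$, with connection $A^{MN}$ and curvature $F=dA+A\wedge A$. Following ref [4], we introduce a scalar $V^M$ in the vector representation (rep), and impose $V\cdot V=\sigma=\pm1$ by a Lagrange multiplier. With a mass parameter $m$ and the projector $\Pi^M{}_N=\delta^M_N-\sigma V^MV_N$, we define

$$e^M=m^{-1}DV^M,\qquad g_{\mu\nu}=e_\mu\cdot e_\nu,\qquad R^{MN}=\Pi^M{}_P\Pi^N{}_QF^{PQ}+\sigma m^2e^M\wedge e^N. \tag{1}$$

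We work in the phase where $g_{\mu\nu}$ has signature $(-+++)$, and write $|e|=\sqrt{-\det g_{\mu\nu}}$.

Choose the gauge in which $V$ is constant, and let $A,B,\dots$ label the $4+n$ directions orthogonal to it. Then $e^A$ consists of the components of the connection along $V$, and $R^{AB}$ is the curvature of the remaining components $\omega^{AB}$.

The four vectors $e_\mu$ span a Lorentzian subspace. Splitting $A=(a,i)$, we can therefore also choose the gauge $e^i=0$. Both gauge conditions are algebraic and may be imposed in the action. The residual group is the Lorentz group times the internal group of $\eta_{ij}=\mathrm{diag}(s_1,\dots,s_n)$, where we leave the signs $s_i$ arbitrary for now. The group $SO(2,16)$ corresponds to $n=13$, $\sigma=-1$, $s_i=+1$.

Setting $\omega^{ai}=K^{ai}$ and $\omega^{ij}=A^{ij}$, we have

$$R^{ab}=\Omega^{ab}-K^{ai}\wedge K^b{}_i,\qquad R^{ai}=DK^{ai},\qquad R^{ij}=G^{ij}-K^{ai}\wedge K_a{}^j, \tag{2}$$

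where $\Omega$ and $G$ are the curvatures of $\omega^{ab}$ and $A^{ij}$.

Group indices are converted to space-time indices with $e_\mu^A$, and we put $R_\mu{}^A=R_{\mu\nu}{}^{AB}e^\nu_B$ and $R=R_\mu{}^Ae^\mu_A$. We form quadratic invariants by pairing the eight indices of two curvatures, using a single $\eta_{AB}$, $g^{\mu\nu}$ or $e^\mu_A$ for each pair. If all pairs join the two factors, then two, one or none of them join two form indices. Otherwise both factors are Ricci tensors. Hence there are six invariants:

$$\begin{aligned}
I_1&=R_{\mu\nu AB}R^{\mu\nu AB}, & I_2&=R_{\mu\nu\rho B}R^{\mu\rho\nu B}, & I_3&=R_{\mu\nu\rho\sigma}R^{\rho\sigma\mu\nu},\\
I_4&=R_{\mu A}R^{\mu A}, & I_5&=R_{\mu\nu}R^{\nu\mu}, & I_6&=R^2 .
\end{aligned}\tag{3}$$

The action that we study is

$$S=\int d^4x\,|e|\Big[\frac{M_P^2}{2}(R-2\Lambda)-\sum_{k=1}^6a_kI_k\Big],\qquad M_P^2>0. \tag{4}$$

By (1), it is invariant under the full group. Omitting the last term of (1) would only redefine the coefficients of $R$ and of the constant. As in refs [3, 10, 11], there are no torsion-squared terms.

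The internal field strength occurs only in $I_1$, so it cannot be given a kinetic term separately from the other gauge fields. The terms used in ref [7] are $I_1,I_3,I_5,I_6$. The curvature-squared part of the broken gravitational action of ref [11] is the Gauss–Bonnet combination $I_3-4I_5+I_6$.

To evaluate (4), we write $\omega^{ab}$ as the Levi-Civita connection plus a contorsion $\kappa_\mu{}^{ab}$, and decompose

$$K^i_{\mu\nu}\equiv K_\mu{}^{ai}e_{\nu a}=S^i_{\mu\nu}+B^i_{\mu\nu},\qquad
\kappa_{\mu\nu\rho}=C_{\mu\nu\rho}+t_{\mu\nu\rho}+\tfrac13(g_{\mu\nu}\tau_\rho-g_{\mu\rho}\tau_\nu). \tag{5}$$

Here $S^i_{\mu\nu}$ is symmetric with trace $S^i$, while $B^i$ and $C$ are totally antisymmetric. The tensor $t$ is traceless with $t_{[\mu\nu\rho]}=0$.

Let $\mathring R$ be the scalar curvature of the metric. Up to a divergence, (2) gives

$$R=\mathring R-\tau^2-\kappa_{\nu\mu\lambda}\kappa^{\mu\lambda\nu}+K^i_{\mu\nu}K_i^{\nu\mu}-S^iS_i .$$

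For $q=\kappa-C$, the cyclic identity implies $q_{\nu\mu\lambda}q^{\mu\lambda\nu}=-\frac12q^2$, and $q^2=t^2+\frac23\tau^2$. Thus

$$R=\mathring R-C^2-B^2+\mathcal N,\qquad
\mathcal N=\tfrac12t^2-\tfrac23\tau^2+S^i_{\mu\nu}S_i^{\mu\nu}-S^iS_i, \tag{6}$$

where a square denotes the contraction of all indices. The quadratic form $\mathcal N$ is non-degenerate in the fields $z=(t,\tau,S^i_{\mu\nu})$.

## 3. The Ghost-Free Action

### 3.1. Conditions on the Couplings and the Signature

We first set $\Lambda=0$ and expand about the solution $e^a_\mu=\delta^a_\mu$, $\omega^{AB}=0$. We call the action *healthy* if $a_1\neq0$, so that the internal gauge fields propagate, and if there are no ghosts or tachyons. The latter means, as usual [15], that the propagator between conserved sources has only simple poles, with non-negative mass squared and positive residue.

The internal gauge fields have the quadratic Lagrangian $-a_1\sum_{i,j}s_is_j\,G^{ij}_{\mu\nu}G^{ij\,\mu\nu}$. A healthy action therefore has $a_1s_is_j>0$ for all $i\ne j$. Among three signs two are equal, so $a_1>0$. It follows that all $s_i$ have a common value $s$.

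Next consider $K^i_{\mu\nu}$. It is the only field in the vector rep of the internal group, and no residual gauge transformation acts on it at linear order. Its spin-parity components $2^+$ and $1^+$ occur once each, so they decouple from everything else. They are the transverse traceless part of $S^i_{\mu\nu}$ and the transverse part of $B^i_{\mu\nu}$.

On these components $R_{\mu\nu\rho}{}^i=\partial_\mu K^i_{\nu\rho}-\partial_\nu K^i_{\mu\rho}$ has vanishing trace, so that only $I_1$ and $I_2$ contribute. Integrating by parts,

$$I_1\to4s\,\partial_\mu K^i_{\nu\rho}\,\partial^\mu K^{i\,\nu\rho},\qquad I_2\to s\,\partial_\mu K^i_{\nu\rho}\,\partial^\mu K^{i\,\rho\nu}.$$

Together with (6), this gives, for each $i$,

$$\begin{aligned}
\mathcal L_{2^+}&=s\Big[-(4a_1+a_2)\,\partial_\mu S_{\nu\rho}\partial^\mu S^{\nu\rho}+\tfrac12M_P^2\,S_{\mu\nu}S^{\mu\nu}\Big],\\
\mathcal L_{1^+}&=s\Big[-(4a_1-a_2)\,\partial_\mu B_{\nu\rho}\partial^\mu B^{\nu\rho}-\tfrac12M_P^2\,B_{\mu\nu}B^{\mu\nu}\Big].
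\end{aligned}\tag{7}$$

A Lagrangian $-\alpha(\partial X)^2-\beta X^2$ of this kind, with $\beta\neq0$, has no pole if $\alpha=0$. It describes a healthy particle if $\alpha,\beta>0$, and a ghost or a tachyon otherwise.

For $s=-1$, the $1^+$ sector has $\beta<0$, which forces $a_2=4a_1$. The $2^+$ sector then has $\alpha=-8a_1<0$ and contains a ghost. For $s=+1$, it is the $2^+$ sector that has $\beta<0$, which forces $a_2=-4a_1$. A healthy action must therefore satisfy

$$\boxed{\,s_i=+1,\qquad a_1\equiv\frac1{4g^2}>0,\qquad a_2=-4a_1\,}. \tag{8}$$

With this normalization $g$ is the usual GUT coupling.

### 3.2. The Spectrum

We now show that (8) is also sufficient. Let

$$W^{ABCD}=e^{\mu[A}e^{|\nu|B}R_{\mu\nu}{}^{CD]} \tag{9}$$

be the totally antisymmetric part of the unified curvature, with weight one. The antisymmetrization has six terms. On contracting with the curvature, one of them gives $I_1$, one gives $I_3$, and each of the other four gives $-I_2$. Hence

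$$6\,W^2=I_1-4I_2+I_3. \tag{10}$$

When (8) holds, $\sum a_kI_k$ equals $6a_1W^2$, plus a multiple of $I_3-4I_5+I_6$, plus a quadratic form in $R_\mu{}^A$. The Gauss–Bonnet combination is a total derivative at second order in the fluctuations.

To remove the Ricci terms, relax the gauge $e^i=0$ and write $e^A_\mu=\delta^A_\mu+f_\mu{}^A$. In the quadratic action, $f$ occurs only through

$$-M_P^2\,f_a{}^\mu\big(R_\mu{}^a-\tfrac12\delta_\mu^aR\big)+M_P^2\,f^\mu{}_i\,R_\mu{}^i, \tag{11}$$

where the curvatures are linearized and depend on $\omega$ alone. This is a non-degenerate pairing between $f$ and $R_\mu{}^A$. Any quadratic form in $R_\mu{}^A$ is therefore cancelled by shifting $f$ by a linear function of $R_\mu{}^A$. The shift is local and has a local inverse, so it changes neither the poles nor the signs of their residues.

Thus every action satisfying (8) has the spectrum of

$$\boxed{\,S_W=\int d^4x\,|e|\Big[\frac{M_P^2}{2}(R-2\Lambda)-\frac{3}{2g^2}\,W_{ABCD}W^{ABCD}\Big]\,}. \tag{12}$$

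Return to the gauge $e^i=0$. The non-vanishing components of $W$ are

$$W^{abij}=\tfrac16R^{abij},\qquad W^{abci}=\tfrac12R^{[abc]i},\qquad W^{abcd}=R^{[abcd]},$$

and they occur in $W^2$ with multiplicities $6$, $4$ and $1$. We insert (2) and (5), and use $\mathring R_{[\mu\nu\rho\sigma]}=0$. Without any approximation, (12) becomes

$$S_W=\int d^4x\,|e|\Big[\frac{M_P^2}{2}(\mathring R-2\Lambda)+\mathcal L_m\Big],\qquad
\mathcal L_m=-\frac{1}{4g^2}\hat G^2-\frac{6}{g^2}\big(\hat H^2+\hat J^2\big)+\frac{M_P^2}{2}\big(\mathcal N-B^2-C^2\big), \tag{13}$$

where

$$\begin{aligned}
\hat G^{ij}_{\mu\nu}&=G^{ij}_{\mu\nu}-K^i_{\mu\lambda}K^j_\nu{}^\lambda+K^i_{\nu\lambda}K^j_\mu{}^\lambda,\\
\hat H^i_{\mu\nu\rho}&=\tfrac12R_{[\mu\nu\rho]}{}^i=\nabla_{[\mu}B^i_{\nu\rho]}-\kappa_{[\mu\nu}{}^\lambda K^i_{\rho]\lambda},\\
\hat J_{\mu\nu\rho\sigma}&=\tfrac12R_{[\mu\nu\rho\sigma]}=\nabla_{[\mu}C_{\nu\rho\sigma]}+\kappa_{[\mu\nu}{}^\lambda\kappa_{\rho\sigma]\lambda}+B^i_{[\mu\nu}B^i_{\rho\sigma]} .
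\end{aligned}\tag{14}$$

Here $\nabla$ contains the Levi-Civita and $SO(n)$ connections.

The fields $z$ appear without derivatives, and vanish at linear order because $\mathcal N$ is non-degenerate. What remains is the Einstein–Yang–Mills theory with massive two-forms $B^i$ and a massive three-form $C$, all with the standard signs.

A $p$-form with Lagrangian $-\alpha(\partial_{[\mu}X_{\nu\dots]})^2-\beta X^2$ has mass squared $(p+1)\beta/\alpha$. It carries spin one for $p=2$ and spin zero for $p=3$. In (13) we have $\alpha=6/g^2$ and $\beta=M_P^2/2$ for both forms. This proves the following result.

**A.** *For $n\ge3$ and $\Lambda=0$, the action (4) is healthy if and only if (8) holds. Its spectrum is then independent of $a_3,\dots,a_6$. It consists of the graviton, the massless $SO(n)$ gauge bosons, a spin-one multiplet in the vector rep of $SO(n)$, and a singlet pseudoscalar. The masses of the last two are*

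$$m_1=\frac{g\,M_P}{2},\qquad m_0=\frac{g\,M_P}{\sqrt3}. \tag{15}$$

In particular, for $n=13$ a healthy action (4) exists only for $SO(2,16)$ with timelike $V$ and for $SO(1,17)$ with spacelike $V$. The result also applies when $e^A$ is an independent field, as in refs [5, 6]. It then allows $SO(1,13)$ and excludes $SO(3,11)$, which has $s=-1$. For the plain Yang–Mills term, $a_2=0$, eq. (7) exhibits a spin-two tachyon with mass squared $-g^2M_P^2/2$.

Let us comment on two enlargements of the class (4), both for $s_i=+1$.

First, the torsion $De^A$ does not contain $S^i_{\mu\nu}$. The condition $a_2=-4a_1$ therefore remains necessary when torsion-squared terms are added.

Second, one may insert the projector $e_\mu^Ae^{\mu B}$ in the contractions (3), so that the three blocks in (2) get independent couplings. In the Lorentz block, the transverse part of $t$, of spin $2^-$, has the Lagrangian $\frac12\mathcal L_{2^+}$ with $S$ replaced by $t$. The condition $a_2=-4a_1$ is thus forced in this block too, as is known from pure gravity [14, 15]. The argument above then reduces every healthy action to (13), with independent non-negative weights for $\hat G^2$, $\hat H^2$ and $\hat J^2$. No new kind of particle becomes possible, and only the relations (15) are lost.

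### 3.3. Beyond the Linear Approximation

Theories with a propagating connection often acquire extra modes once interactions are included [20]. We show that this does not happen for (12) near the vacuum, for any $\Lambda$. We use only the following properties of $\mathcal L_m$, which will also hold in Section 4.

1. It is a polynomial in the field strength $G$ of a compact gauge group $H$, in forms $X$ of degree at most three, in their covariant exterior derivatives $DX$, and in undifferentiated tensors $z$. In particular, it contains no derivatives of the metric.
2. It has no constant or linear terms.
3. Its quadratic part is the sum of a Yang–Mills term, standard massive Lagrangians for the forms $X$, and a non-degenerate quadratic form in $z$.

Introduce the ADM variables $h_{kl},N,N^k$ [21], and denote the pull-back to a time slice by a bar. Let $X_\perp$, $E_X$ and $E_A$ be the contractions of $X$, $DX$ and $G$ with the unit normal. Then

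$$\begin{aligned}
NE_A&=\partial_t\bar A-\bar DA_t-\iota_{\vec N}\bar G,\\
NE_X&=\partial_t\bar X+A_t\bar X-\bar D(NX_\perp)-(\bar D\iota_{\vec N}+\iota_{\vec N}\bar D)\bar X .
\end{aligned}\tag{16}$$

In an orthonormal frame adapted to the slices, $\mathcal L_m$ is a fixed polynomial in $E_A,E_X,X_\perp,z,\bar G,\bar X,\bar D\bar X$. Its quadratic part is

$$\frac{\alpha_A}{2}\big(|E_A|^2-|\bar G|^2\big)+\sum_X\Big[\frac{\alpha_X}{2}\big(|E_X|^2-|\bar D\bar X|^2\big)+\frac{\beta_X}{2}\big(|X_\perp|^2-|\bar X|^2\big)\Big]+Q(z), \tag{17}$$

with all $\alpha,\beta>0$ and $Q$ non-degenerate.

We treat $E_A$ and $E_X$ as independent fields, and impose (16) with multipliers $\sqrt h\,p_A$ and $\sqrt h\,p_X$. After spatial integrations by parts, the action is

$$\int d^4x\Big[\pi^{kl}\partial_th_{kl}+\sqrt h\,\Big(p_A\cdot\partial_t\bar A+\sum_Xp_X\cdot\partial_t\bar X\Big)-N\big(\mathcal H_{\rm ADM}+\sqrt h\,\mathcal E\big)-N^k\mathcal H_k-A_t\cdot\mathcal G\Big]. \tag{18}$$

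The generators $\mathcal H_k$ and $\mathcal G$ depend only on the canonical variables, and

$$\mathcal E(u,y)=p_A\cdot E_A+\sum_X\big(p_X\cdot E_X+X_\perp\cdot\bar D^\dagger p_X\big)-\mathcal L_m . \tag{19}$$

Here $\bar D^\dagger$ is the formal adjoint of $\bar D$, and

$$u=(E_A,E_X,X_\perp,z),\qquad y=(p_A,\bar G,p_X,\bar D^\dagger p_X,\bar X,\bar D\bar X).$$

The variables $u$ enter (18) only through $\mathcal E$, and without derivatives. By property 2, $\partial\mathcal E/\partial u$ vanishes at $u=y=0$. By (17), the Hessian $\partial^2\mathcal E/\partial u^2$ is invertible there.

The implicit function theorem now gives a neighbourhood $\mathcal U$ of $u=y=0$ in which the equation $\partial\mathcal E/\partial u=0$ has a unique analytic solution $u(y)$. This neighbourhood depends only on the couplings in $\mathcal L_m$, and not on the gravitational field. Substituting the solution, $\mathcal E$ becomes

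$$\rho(y)=\frac{|p_A|^2}{2\alpha_A}+\frac{\alpha_A}{2}|\bar G|^2+\sum_X\Big[\frac{|p_X|^2}{2\alpha_X}+\frac{|\bar D^\dagger p_X|^2}{2\beta_X}+\frac{\alpha_X}{2}|\bar D\bar X|^2+\frac{\beta_X}{2}|\bar X|^2\Big]+O(|y|^3). \tag{20}$$

The quadratic part is positive definite in all components of $y$. After shrinking $\mathcal U$, we therefore have $\rho\ge c|y|^2$ with $c>0$.

The action is now in canonical form, and it is linear in $N$, $N^k$ and $A_t$. These fields impose $4+\dim H$ constraints. The action is equivalent to the covariant one, so it satisfies the Noether identities of diffeomorphisms and of $H$. When Hamilton's equations hold, these identities express the time derivatives of the constraints as linear combinations of the constraints and their spatial derivatives, for arbitrary $N,N^k,A_t$. The constraints are thus first class, and no further ones arise.

Subtracting their number from the number of canonical pairs leaves

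$$2+2\dim H+\sum_X\binom{3}{\deg X} \tag{21}$$

degrees of freedom, where the sum runs over all real components of the multiplets $X$. This is the number found in the linearized theory.

Finally, take $\Lambda=0$ and initial data with traceless extrinsic curvature $k_{lm}$. The Hamiltonian constraint reads ${}^{(3)}R=k_{lm}k^{lm}+2\rho/M_P^2\ge0$. A complete, asymptotically flat three-manifold with non-negative scalar curvature has non-negative ADM mass, and the mass vanishes only for Euclidean space [22]. In the latter case $k_{lm}=0$ and $y=0$. We have obtained the following result.

**B.** *For fields in $\mathcal U$, the nonlinear theory (12) has exactly $2+n(n-1)+3n+1$ degrees of freedom, the same number as its linearization. Its energy density $\rho$ is positive unless $y=0$. For $\Lambda=0$, complete, asymptotically flat, maximal initial data with values in $\mathcal U$ have non-negative ADM mass, which vanishes only for the vacuum.*

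Note also that (13) has no term linear in $\kappa$ or $K$. Every solution of the Einstein–Yang–Mills equations, however strong its fields, is therefore an exact solution of (12) with $\kappa=K=0$.

## 4. The $SO(2,16)$ Unification, Breakings and Fermions

For $SO(2,16)$, the scalar $V$ and the frame leave $SO(1,3)\times SO(13)$ unbroken. To reach $SO(10)$ we add three scalars $\Phi_\alpha$, $\alpha=1,2,3$, in the vector rep 18. They are constrained by Lagrange multipliers to satisfy

$$\Phi_\alpha\cdot\Phi_\beta=\delta_{\alpha\beta},\qquad \Phi_\alpha\cdot V=0,\qquad \Phi_\alpha\cdot e_\mu=0, \tag{22}$$

and have the Lagrangian

$$\mathcal L_\Phi=-\frac12\sum_\alpha v_\alpha^2\,D_\mu\Phi_\alpha\cdot D^\mu\Phi_\alpha,\qquad 0<v_\alpha<M_P. \tag{23}$$

By (22), the $\Phi_\alpha$ are orthonormal internal vectors. We rotate them into the last three directions and split $i=(I,\alpha)$, with $I=1,\dots,10$. Since $V\cdot D\Phi_\alpha=-m\,e\cdot\Phi_\alpha=0$, we find

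$$\mathcal L_\Phi=-\frac12\sum_\alpha v_\alpha^2\Big(S^\alpha_{\mu\nu}S^{\alpha\,\mu\nu}+B^\alpha_{\mu\nu}B^{\alpha\,\mu\nu}+A^{I\alpha}_\mu A^{I\alpha\,\mu}+A^{\beta\alpha}_\mu A^{\beta\alpha\,\mu}\Big). \tag{24}$$

These are mass terms of the standard sign for $B^\alpha$, $A^{I\alpha}$ and $A^{\alpha\beta}$. The quadratic form of the auxiliary field $S^\alpha_{\mu\nu}$ becomes

$$\tfrac12(M_P^2-v_\alpha^2)\,S^\alpha_{\mu\nu}S^{\alpha\,\mu\nu}-\tfrac12M_P^2\,(S^\alpha)^2 .$$

Its traceless part has the coefficient $\frac12(M_P^2-v_\alpha^2)>0$, and its trace has the coefficient $-\frac18(3M_P^2+v_\alpha^2)<0$. It is therefore still non-degenerate.

Thus $\mathcal L_m+\mathcal L_\Phi$ has properties 1–3 with $H=SO(10)$, the forms $X$ being $A^{I\alpha}$, $A^{\alpha\beta}$, $B^i$ and $C$. The fields $K^I$ do not occur in (24), so the conditions (8) remain necessary. Reading off the masses from (13) and (24), we arrive at the following result.

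**C.** *The $SO(2,16)$-invariant theory defined by (12), (22) and (23) has the unbroken gauge group $SO(1,3)\times SO(10)$ and no ghosts or tachyons. Result B holds for it with 231 degrees of freedom, distributed as follows.*

| Field | $SO(10)$ rep | Spin | Mass squared | States |
|---|---|---|---|---|
| $g_{\mu\nu}$ | $1$ | 2 | $0$ | 2 |
| $A^{IJ}$ | $45$ | 1 | $0$ | 90 |
| $A^{I\alpha}$ | $3\times10$ | 1 | $g^2v_\alpha^2/2$ | 90 |
| $A^{\alpha\beta}$ | $3\times1$ | 1 | $g^2(v_\alpha^2+v_\beta^2)/2$ | 9 |
| $B^I$ | $10$ | 1 | $g^2M_P^2/4$ | 30 |
| $B^\alpha$ | $3\times1$ | 1 | $g^2(M_P^2+v_\alpha^2)/4$ | 9 |
| $C$ | $1$ | 0 | $g^2M_P^2/3$ | 1 |

The masses of $B^I$ and $C$ do not depend on the $v_\alpha$, and their ratio is $\sqrt3/2$. For $g^2/4\pi=1/40$ and $M_P=2.4\times10^{18}$ GeV, they are about $7\times10^{17}$ GeV and $8\times10^{17}$ GeV.

The conformal sector of refs [10, 11] is easily identified. The vectors $e_\mu$, $V$ and $\Phi_1$ span a subspace of signature $(2,4)$, whose stabilizer is locally $SO(2,4)\times SO(12)$. The bivector $V\wedge\Phi_1$ points along the dilatation, whose gauge field vanishes by (22). Up to normalization, the gauge fields of translations and of special conformal transformations are $me^a\pm K^{a\alpha}$ with $\alpha=1$. Their proportionality and the absence of torsion were chosen by hand in ref [11]. Here both are properties of the solution $\kappa=K=0$ of the field equations, and the fluctuations of $\kappa$ and $K$ are either massive or auxiliary.

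We turn to the fermions, which we take in the Weyl spinor 256. The Majorana condition used in refs [10, 11] is not available in this signature [12], so we obtain chirality in another way. In the gauge of constant $V$, the 256 is the Dirac spinor of $Spin(1,16)$, with matrices $\gamma^A$. Any $Spin(1,16)$-invariant expression in this gauge extends uniquely to an invariant of the full group. With $\gamma^\mu=e^\mu_A\gamma^A$ and $\bar\Psi=i\Psi^\dagger\gamma^0$, we take

$$\mathcal L_\Psi=-\tfrac12\big(\bar\Psi\gamma^\mu D_\mu\Psi-D_\mu\bar\Psi\,\gamma^\mu\Psi\big),\qquad
\chi\Psi=\Psi,\qquad \chi=i(\Phi_1\cdot\gamma)(\Phi_2\cdot\gamma)(\Phi_3\cdot\gamma). \tag{25}$$

The matrix $\chi$ is Hermitian and squares to one. The product of all seventeen $\gamma^A$ is a multiple of the identity. Hence $\chi$ is, for a suitable orientation, the product of the Lorentz and $SO(10)$ chiralities. The constraint leaves

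$$2\times\big(16_L+\overline{16}_R\big)\simeq4\times16_L, \tag{26}$$

that is, four families without mirror fermions. This is the number of families quoted in refs [12].

The time-derivative term of (25) is $i\Psi^\dagger\partial_t\Psi$ in flat space, so all these fermions have positive norm. The connection enters through $-\frac14\omega_{\mu AB}\bar\Psi\gamma^{\mu AB}\Psi$. Among the components of $\kappa$ and $K$, the fermions therefore couple only to $C$ and $B^i$, which are exactly the components that (12) allows to propagate.

## 5. Conclusions

We have supplied the $SO(2,16)$ unification of gravity and the $SO(10)$ GUT with an action in which the broken gauge fields are dynamical and free of ghosts and tachyons. Within the class (4), this requirement selects the square of the totally antisymmetric part of the unified curvature, up to Gauss–Bonnet and Ricci terms that leave the spectrum unchanged. A single coupling then governs the GUT bosons, a massive spin-one 10-plet and a massive pseudoscalar, and it fixes the two masses in Planck units. The number of degrees of freedom and the positivity of the energy persist in the nonlinear theory near the vacuum.

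These results are classical. We have not shown that the relation $a_2=-4a_1$ is stable under radiative corrections. Nor have we studied causal propagation on general backgrounds, or the degrees of freedom outside $\mathcal U$. The reduction from four families to three and the extension to Fuzzy Gravity are not addressed here.

## References

[1] R. Utiyama, Phys. Rev. **101**, 1597 (1956).

[2] T. W. B. Kibble, J. Math. Phys. **2**, 212 (1961).

[3] S. W. MacDowell and F. Mansouri, Phys. Rev. Lett. **38**, 739 (1977).

[4] K. S. Stelle and P. C. West, Phys. Rev. D **21**, 1466 (1980).

[5] R. Percacci, Phys. Lett. B **144**, 37 (1984); Nucl. Phys. B **353**, 271 (1991).

[6] F. Nesti and R. Percacci, Phys. Rev. D **81**, 025010 (2010).

[7] A. H. Chamseddine and V. Mukhanov, JHEP **03**, 020 (2016).

[8] K. Krasnov and R. Percacci, Class. Quant. Grav. **35**, 143001 (2018).

[9] S. Konitopoulos, D. Roumelioti, and G. Zoupanos, arXiv:2309.15892 (2023).

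[10] D. Roumelioti, S. Stefas, and G. Zoupanos, Eur. Phys. J. C **84**, 577 (2024).

[11] D. Roumelioti, S. Stefas, and G. Zoupanos, *Unification of Gravities with GUTs*, arXiv:2512.12607 (2025).

[12] S. Stefas and G. Zoupanos, arXiv:2608.24165 (2026); arXiv:2608.23220 (2026).

[13] L. Smolin, arXiv:0712.0977 (2007); A. G. Lisi, L. Smolin, and S. Speziale, arXiv:1004.4866 (2010).

[14] D. E. Neville, Phys. Rev. D **18**, 3535 (1978); Phys. Rev. D **21**, 867 (1980).

[15] E. Sezgin and P. van Nieuwenhuizen, Phys. Rev. D **21**, 3269 (1980).

[16] H.-J. Yo and J. M. Nester, arXiv:gr-qc/9902032 (1999).

[17] J. Beltrán Jiménez and F. J. Maldonado Torralba, arXiv:1910.07506 (2019).

[18] J. L. Chkareuli, arXiv:2511.19210 (2025).

[19] P. D. Alvarez, F. Izaurieta, and C. Quinzacara, arXiv:2601.19734 (2026).

[20] H.-J. Yo and J. M. Nester, arXiv:gr-qc/0112030 (2001).

[21] R. Arnowitt, S. Deser, and C. W. Misner, in *Gravitation: An Introduction to Current Research* (Wiley, 1962).

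[22] R. Schoen and S.-T. Yau, Commun. Math. Phys. **65**, 45 (1979).
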